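\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathtools,bm,booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand{\defeq}{\coloneqq}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CLS}{\mathsf{CLS}}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\mA}{\mat{A}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\va}{\bm{a}}
\newcommand{\vb}{\bm{b}}
\newcommand{\ve}{\bm{e}}
\newcommand{\vg}{\bm{g}}
\newcommand{\vm}{\bm{m}}
\newcommand{\vp}{\bm{p}}
\newcommand{\vq}{\bm{q}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vw}{\bm{w}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\vz}{\bm{z}}
\newcommand{\hvx}{\hat{\vx}}
\newcommand{\hvy}{\hat{\vy}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
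\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Complexity of Adversarial Team Games via a Single Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Anagnostides, Panageas, Sandholm, and Yan (2025) that finding an $\epsilon$-Nash equilibrium is $\CLS$-complete when a team of two players faces one adversary, even in polymatrix games.

We start from the same hard problem as they do, and give a reduction whose entire analysis is one identity. The gains from three deviations, one per player, add up to exactly twice the gain from deviating from the \emph{average} of the two team strategies in the original game. There is no penalty parameter, no case analysis, and no need for the team players to agree. The precision deteriorates only by a factor of $3/2$.

We also give short proofs of the other headline results of that paper: $\PPAD$-completeness for symmetric equilibria, already with two players per team, and $\NP$-hardness for non-symmetric ones.
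\end{abstract}

\section{Introduction}

A zero-sum game between two teams is an instance of the problem
\begin{equation}
\label{eq:minmax}
\min_{\vx \in \calX} \max_{\vy \in \calY} f(\vx,\vy),
\end{equation}
with $\calX$ and $\calY$ bounded polytopes and $f$ smooth. Teammates randomize independently, so $f$ need not be convex-concave and a saddle point may fail to exist. One therefore asks only for first-order optimality.

\begin{definition}
\label{def:fone}
We call $(\vx,\vy) \in \calX \times \calY$ an \emph{$\epsilon$-first-order Nash equilibrium} ($\epsilon$-FONE) of~\eqref{eq:minmax} when all $\vx' \in \calX$ and $\vy' \in \calY$ satisfy
\[
\ip{\vx - \vx'}{\nabla_{\vx} f(\vx,\vy)} \le \epsilon
\quad\text{and}\quad
\ip{\vy' - \vy}{\nabla_{\vy} f(\vx,\vy)} \le \epsilon .
\]
\end{definition}

With one player on each side, an equilibrium can be found by linear programming. The next case, two players against one, is the smallest nontrivial \emph{adversarial team game}~\cite{vSK97}. Its complexity was determined by Anagnostides, Panageas, Sandholm, and Yan~\cite{APSY25}. The purpose of this paper is to give a simpler proof of their theorem.

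\subsection{Our results}

\paragraph{Adversarial team games.} The theorem in question is the following.

\begin{theorem}[\cite{APSY25}]
\label{thm:main}
The problem of finding an $\epsilon$-Nash equilibrium of a $2$ vs.\ $1$ adversarial team game is $\CLS$-complete, and it remains so for polymatrix games.
\end{theorem}

The proof in~\cite{APSY25} imports two results: membership in $\CLS$~\cite{AKP23}, and the $\CLS$-hardness of symmetric equilibria in symmetric two-player games with common payoffs~\cite{GH24}. Its own work is the reduction from the latter problem, and this is what we replace. We import nothing further. Appendix~\ref{sec:appendix} also gives a direct proof of membership, so no earlier result about adversarial team games is needed.

In the original reduction, the adversary can impose a large penalty whenever the team strategies $\vx$ and $\vy$ differ. A first lemma bounds the probability of suboptimal actions. A second shows that $\vx \approx \vy$. A third, by a case analysis, shows that the adversary rarely imposes the penalty. Finally, the equilibrium conditions of the two team players are added, and the lemmas bound the leftover terms.

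We keep the idea of adding those two conditions, and observe that the leftover terms do not have to be small. If the solution is read off from $(\vx+\vy)/2$, then in a suitable game they are \emph{exactly} cancelled by the equilibrium condition of the adversary. All three lemmas become unnecessary, and the bounds improve as well (Table~\ref{tab:compare}).

\begin{table}[h]
\centering
\caption{The two reductions, applied to an $n \times n$ matrix with bounded entries. In both columns, $\epsilon$ is the precision requested in the team game.}
\label{tab:compare}
\smallskip
\small
\begin{tabular}{lcc}
\toprule
 & \cite{APSY25} & \textbf{This paper} \\
\midrule
Analysis & three lemmas and a final estimate & one identity \\
Actions of the adversary & $2n+1$ & $2n$ \\
Magnitude of the payoffs & $\Theta(1/\sqrt{\epsilon})$ & $O(1)$ \\
Precision of the decoded solution & $O(n\sqrt{\epsilon})$ & $3\epsilon/2$ \\
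\bottomrule
\end{tabular}
\end{table}

\paragraph{Symmetric min-max optimization.} Problem~\eqref{eq:minmax} is \emph{symmetric} if $\calX = \calY$ and $f(\vx,\vy) = -f(\vy,\vx)$ throughout. A point $(\vx,\vy)$ is \emph{symmetric} if $\vx = \vy$. For team games, these terms refer to exchanging the two teams. The other headline results of~\cite{APSY25} concern this setting, and Section~\ref{sec:symmetric} reproves them independently of Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:ppad}
Fix any $c>0$. It is $\PPAD$-complete to find a symmetric $n^{-c}$-Nash equilibrium of a symmetric polymatrix team zero-sum game with $n$ actions per player, both for $2$ vs.\ $2$ and for $3$ vs.\ $3$ players. The same is true of symmetric $n^{-c}$-FONE in symmetric min-max problems of dimension $n$, even with a quadratic objective.
\end{theorem}

For team games, \cite{APSY25} treat $3$ vs.\ $3$ players and some $c > 0$, using two copies of their penalty gadget. Our reduction needs no gadget.

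\begin{theorem}[\cite{APSY25}]
\label{thm:np}
Fix $c_1,c_2>0$. Given a symmetric quadratic min-max problem over two simplices in $\R^n$, it is $\NP$-hard to tell whether every $n^{-c_1}$-FONE has $\|\vx-\vy\| \le n^{-c_2}$, or some exact FONE has $\|\vx-\vy\| \ge 1$.
\end{theorem}

\subsection{Further related work}

The class $\CLS$ is due to Daskalakis and Papadimitriou~\cite{DP11}. Fearnley, Goldberg, Hollender, and Savani showed that it captures the computation of KKT points~\cite{FGHS23}, even for quadratic programs over a box~\cite{FGHS25}. Ghosh and Hollender~\cite{GH24} carried the latter result over to the simplex.

The idea of using adversaries to simulate a square by a product of two variables appears in the copy gadget of Hollender, Maystre, and Nagarajan~\cite{HMN25}, whose games have many players on each side. Copy gadgets also appear in the recent proofs that $2$ vs.\ $2$ games are $\PPAD$-hard without any symmetry requirement~\cite{APSY26,BCCH26}. In all of these works, the analysis shows that the copies are close, which is the step we avoid. Anagnostides, Panageas, and Yan~\cite{APY26} recently proved $\CLS$-hardness for polymatrix games with no adversary at all. That reduction is considerably more involved, and its number of players is unbounded.

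\section{Preliminaries}

\paragraph{Notation.} We write $\Delta^n$ for the set of probability vectors in $\R^n$, $\ve_i$ for the $i$th unit vector, and $\|\cdot\|$ for the Euclidean norm. All numbers in the input, including $\epsilon$, are rational and written in binary.

\paragraph{Two-player games.} The \emph{gain} of a unilateral deviation is the amount by which it raises the utility, or lowers the cost, of the deviating player. A profile of mixed strategies is an \emph{$\epsilon$-Nash equilibrium} if no gain exceeds $\epsilon$. We describe two-player games by costs: in the game $(\mat{R},\mat{C})$, Player $\vx$ minimizes $\ip{\vx}{\mat{R}\vy}$ and Player $\vy$ minimizes $\ip{\vx}{\mat{C}\vy}$. If $\mat{R}=\mat{C}=\mA=\mA^\top$, then $(\vm,\vm)$ is an $\epsilon$-Nash equilibrium precisely when
\begin{equation}
\label{eq:source}
\ip{\vm-\vw}{\mA\vm} \le \epsilon \quad \text{for all } \vw \in \Delta^n .
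\end{equation}

\paragraph{Team zero-sum games.} Such a game is given in normal form by one function $u$, multilinear in the mixed strategies. Each member of the first team minimizes $u$, and each member of the second maximizes it. The game is an \emph{adversarial team game} if the second team has one member. It is \emph{polymatrix} if $u$ is a sum of terms that involve two players each. (Charging a player only for the terms in which it appears changes none of its gains.) By multilinearity, an $\epsilon$-FONE of $u$ is an $\epsilon$-Nash equilibrium.

\section{Complexity of adversarial team games}

\subsection{\texorpdfstring{$\CLS$}{CLS}-completeness for 2 vs.\ 1 games}

As in~\cite{APSY25}, we reduce from the following problem, stated here with payoffs negated into costs.

\begin{theorem}[{\cite[Theorem 1]{GH24}}]
\label{thm:gh}
Given a symmetric matrix $\mA \in [-1,1]^{n\times n}$ and $\epsilon>0$, it is $\CLS$-hard to find $\vm \in \Delta^n$ satisfying~\eqref{eq:source}.
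\end{theorem}

\paragraph{Definition of the game.} The team players choose $\vx,\vy \in \Delta^n$. The adversary chooses $\vz = (\vp,\vq) \in \Delta^{2n}$, where $\vp$ and $\vq$ are the first and last $n$ coordinates, and receives
\begin{equation}
\label{eq:game}
u(\vx,\vy,\vz) \defeq \ip{\vx}{\mA\vy} + \ip{\vp-\vq}{\mA(\vx-\vy)} .
\end{equation}
This is a polymatrix game with payoffs in $[-3,3]$.

To analyze it, we let both team players deviate to the same strategy, and we let the adversary imitate the team.

\begin{lemma}[Averaging the team]
\label{lem:main}
If $(\vx,\vy,\vz)$ is an $\epsilon$-Nash equilibrium of~\eqref{eq:game}, then $\vm \defeq (\vx+\vy)/2$ satisfies $\ip{\vm-\vw}{\mA\vm} \le 3\epsilon/2$ for all $\vw \in \Delta^n$.
\end{lemma}

\begin{proof}
Fix $\vw \in \Delta^n$, and put $\vz' \defeq (\vx/2,\vy/2) \in \Delta^{2n}$ and $\vv \defeq \mA(\vp-\vq)$. Since $\mA$ is symmetric,
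\begin{align*}
u(\vx,\vy,\vz) - u(\vw,\vy,\vz) &= \ip{\vx-\vw}{\mA\vy} + \ip{\vx-\vw}{\vv}, \\
u(\vx,\vy,\vz) - u(\vx,\vw,\vz) &= \ip{\vy-\vw}{\mA\vx} + \ip{\vw-\vy}{\vv}, \\
u(\vx,\vy,\vz') - u(\vx,\vy,\vz) &= \tfrac12\ip{\vx-\vy}{\mA(\vx-\vy)} + \ip{\vy-\vx}{\vv}.
\end{align*}
Each line is the gain of a unilateral deviation, so it is at most $\epsilon$. When we add the three lines, the terms containing $\vv$ cancel, and we get
\begin{align*}
3\epsilon
&\ge 2\ip{\vx}{\mA\vy} + \tfrac12\ip{\vx-\vy}{\mA(\vx-\vy)} - \ip{\vw}{\mA(\vx+\vy)} \\
&= \tfrac12\ip{\vx+\vy}{\mA(\vx+\vy)} - \ip{\vw}{\mA(\vx+\vy)} \\
&= 2\ip{\vm-\vw}{\mA\vm}. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $\mA$ and $\epsilon$, we can write down the polymatrix game~\eqref{eq:game} in polynomial time. By Lemma~\ref{lem:main}, any $(2\epsilon/3)$-Nash equilibrium of it yields a solution $(\vx+\vy)/2$ of~\eqref{eq:source}. Hardness thus follows from Theorem~\ref{thm:gh}. (For payoffs in $[-1,1]$, divide both $u$ and the precision by $3$.) Finding an $\epsilon$-Nash equilibrium of any $2$ vs.\ $1$ game, polymatrix or not, lies in $\CLS$ by~\cite{AKP23}, or by Appendix~\ref{sec:appendix}.
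\end{proof}

\subsection{Two properties of the reduction}

The following observations are not needed for the proof.

\paragraph{The reduction is exact.} The game~\eqref{eq:game} does not depend on $\epsilon$, and Lemma~\ref{lem:main} holds for $\epsilon=0$. Conversely, suppose that $\vm$ satisfies~\eqref{eq:source} and $\vz$ is uniform. At $(\vm,\vm,\vz)$ we have $\vv=\bm{0}$ and the adversary is indifferent, so this profile is an $\epsilon$-Nash equilibrium. Hence the team averages of the exact equilibria of~\eqref{eq:game} are precisely the symmetric equilibrium strategies of $(\mA,\mA)$.

\paragraph{The team players need not agree.} Let $\mA$ be the $2\times2$ identity matrix, and take $\vx=\ve_1$, $\vy=\ve_2$, and $\vz=(\ve_1/2,\ve_2/2)$. Then $\mA\vy+\vv=\mA\vx-\vv=(\frac12,\frac12)$, so both team players are indifferent. The adversary receives $1$, which is the most it can get against $(\vx,\vy)$. This is therefore an exact equilibrium in which the team strategies have disjoint supports. Neither of them satisfies~\eqref{eq:source} for any $\epsilon<1$, yet their average does for $\epsilon=0$.

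\section{Complexity of symmetric min-max problems}
\label{sec:symmetric}

\subsection{Symmetric equilibria and team zero-sum games}

Here we reduce directly from general two-player games.

\begin{theorem}[\cite{CDT09}]
\label{thm:cdt}
For each constant $c>0$, it is $\PPAD$-hard to find an $n^{-c}$-Nash equilibrium of a game $(\mat{R},\mat{C})$ with $\mat{R},\mat{C}\in[-1,1]^{n\times n}$.
\end{theorem}

We combine two classical devices. A two-player game is the sum of a common-interest game and a zero-sum game (see, e.g.,~\cite{KK13}). A zero-sum game becomes symmetric when each side plays both roles~\cite{BvN50}. We place the common-interest part within each team, and the symmetrized zero-sum part between the teams.

\begin{proof}[Proof of Theorem~\ref{thm:ppad}]
Let $\mat{P}\defeq(\mat{R}+\mat{C})/2$ and $\mat{S}\defeq(\mat{R}-\mat{C})/2$. The team $(\vx,\vy)$ minimizes, and the team $(\hvx,\hvy)$ maximizes, the polymatrix function
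\[
u \defeq \ip{\vx}{\mat{P}\vy} - \ip{\hvx}{\mat{P}\hvy} + \ip{\vx}{\mat{S}\hvy} - \ip{\hvx}{\mat{S}\vy}.
\]
Exchanging the teams negates $u$. At a symmetric profile, where $(\hvx,\hvy)=(\vx,\vy)$,
\[
\nabla_{\vx}u=(\mat{P}+\mat{S})\vy=\mat{R}\vy
\quad\text{and}\quad
\nabla_{\vy}u=(\mat{P}-\mat{S})^\top\vx=\mat{C}^\top\vx .
\]
Players $\vx$ and $\vy$ thus have the same gains as in $(\mat{R},\mat{C})$. So every symmetric $\epsilon$-Nash equilibrium, and in particular every symmetric $\epsilon$-FONE, gives an $\epsilon$-Nash equilibrium of $(\mat{R},\mat{C})$. Hardness follows from Theorem~\ref{thm:cdt}; the constant factor lost in normalizing $u$ is absorbed by applying it with $c/2$. For $3$ vs.\ $3$ games, add to each team a player on whom $u$ does not depend.

Membership is the standard argument, also used in~\cite{APSY25}. Consider a symmetric problem~\eqref{eq:minmax} whose gradient is polynomial-time computable and has a given Lipschitz constant. Let $\vg(\va)\defeq\nabla_{\vx}f(\va,\va)=-\nabla_{\vy}f(\va,\va)$, and let $M(\va)$ be the Euclidean projection of $\va-\vg(\va)$ onto $\calX$. For a polynomial-time computable self-map $M$ of a bounded polytope with a given Lipschitz constant, finding $\va$ with $\|\va-M(\va)\|\le\delta$ is in $\PPAD$~\cite{EY10}. With $\vb\defeq M(\va)$, the projection inequality gives, for all $\vw\in\calX$,
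\[
\ip{\va-\vw}{\vg(\va)} \le \ip{\va-\vb}{\vg(\va)}+\ip{\vb-\vw}{\va-\vb} \le \delta\bigl(\|\vg(\va)\|+\operatorname{diam}\calX\bigr).
\]
Hence $(\va,\va)$ is an $\epsilon$-FONE for a suitable $\delta$ of polynomial bit length. In a team game, it is then also an $\epsilon$-Nash equilibrium.
\end{proof}

\subsection{Non-symmetric equilibria}

Like~\cite{APSY25}, we encode the clique problem in an objective of the form $h(\vx)-h(\vy)$. We take $h$ to be a quadratic form centered at a vertex of the simplex, in the manner of hardness proofs for copositivity and local optimality~\cite{MK87,AZ22}. A single deviation to that vertex then replaces the classification of approximate equilibria in~\cite{APSY25}.

\begin{theorem}[Motzkin and Straus~\cite{MS65}]
\label{thm:ms}
Let $G$ be a graph with clique number $\omega$. Set $\mat{B}_{i,j}\defeq0$ if $\{i,j\}$ is an edge, and $\mat{B}_{i,j}\defeq1$ otherwise, including when $i=j$. The minimum of $\ip{\va}{\mat{B}\va}$ over probability vectors $\va$ equals $1/\omega$.
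\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Given a graph on $n-1$ vertices and an integer $2\le k<n$, it is $\NP$-hard to decide whether $\omega\ge k$. For $\vx\in\Delta^n$, let $\bar{\vx}$ consist of its first $n-1$ coordinates, and let $s$ be their sum. Define $f(\vx,\vy)\defeq h(\vx)-h(\vy)$, where
\begin{equation}
\label{eq:h}
h(\vx)\defeq\ip{\bar{\vx}}{\mat{B}\bar{\vx}}-\frac{s^2}{k}\ \ge\ s^2\Bigl(\frac1\omega-\frac1k\Bigr).
\end{equation}
The inequality is Theorem~\ref{thm:ms}.

Suppose that $\omega\ge k$, and let $\va$ attain the minimum in Theorem~\ref{thm:ms}. By~\eqref{eq:h}, the point $(\va,0)$ minimizes $h$ over $\Delta^n$. Also, $\nabla h(\ve_n)=\bm{0}$. So $\vx=(\va,0)$ and $\vy=\ve_n$ form an exact FONE with $\|\vx-\vy\|\ge1$.

Suppose instead that $\omega<k$, and let $(\vx,\vy)$ be an $\epsilon$-FONE. Since $h$ is a quadratic form in $\bar{\vx}$,
\[
\epsilon\ge\ip{\vx-\ve_n}{\nabla h(\vx)}=2h(\vx)\ge \frac{2s^2}{n^2}\ge\frac{\|\vx-\ve_n\|^2}{n^2}.
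\]
The same bound holds for $\vy$, so $\|\vx-\vy\|\le2n\sqrt{\epsilon}$. For $\epsilon=n^{-c_1}$, this is at most $n^{-c_2}$ whenever $c_1\ge2c_2+4$. For smaller $c_1$, multiply $f$ by $n^{\lceil 2c_2+4\rceil}$.
\end{proof}

\section{Conclusion and open problems}

To make a $2$ vs.\ $1$ game hard, the adversary does not have to force agreement. It only needs one deviation that pays for the difference between $\ip{\vx}{\mA\vy}$ and the value of the quadratic form at the team's average. Two questions remain. First, \cite{APSY25} also use their gadget to show that approximate uniqueness of equilibria is $\NP$-hard to decide in adversarial team games. We have not reproved that supplementary result, since~\eqref{eq:game} does not determine the adversary's strategy. Does it have a comparably short proof? Second, how much can averaging shorten the $\PPAD$-hardness proofs of~\cite{APSY26,BCCH26}?

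\appendix

\section{A direct proof of membership}
\label{sec:appendix}

The membership half of Theorem~\ref{thm:main} is due to~\cite{AKP23}, and~\cite{APSY25} quote it from there. For completeness, we derive it from the general fact that stationary points of smooth functions can be found in $\CLS$. Smoothing a maximum is a standard technique~\cite{Nes05}, and regularizing the adversary appears in~\cite{KYP24}. A different short proof, for polymatrix games, is given in~\cite{HMN25}.

\begin{theorem}[\cite{FGHS23}]
\label{thm:kkt}
Suppose we are given a nonempty bounded polytope $\calD$, numbers $\mu,L>0$, and well-behaved arithmetic circuits for a function $\Phi$ and its gradient, both $L$-Lipschitz on $\calD$. Finding $\va\in\calD$ such that $\ip{\va-\va'}{\nabla\Phi(\va)}\le\mu$ for all $\va'\in\calD$ is in $\CLS$.
\end{theorem}

This is the membership of the problem \textsc{KKT} of~\cite{FGHS23}, since any $(\mu/\operatorname{diam}\calD)$-KKT point has the stated property. Circuits over $\{+,-,\times,\max\}$ and rational constants, with a bounded number of multiplications on each path, qualify as well-behaved.

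\begin{proof}[Proof of membership in Theorem~\ref{thm:main}]
We may assume that the payoffs lie in $[-1,1]$ and that $\epsilon\le1$. Write $u_k\defeq u(\vx,\vy,\ve_k)$ for the payoff of the adversary's $k$th action, and let $\mu\defeq\epsilon/2$. For mixed strategies $\vx,\vy$ and $t\in[-3,2]$, define
\[
\lambda_k\defeq\frac{\max\{u_k-t,0\}}{\mu},\qquad
s\defeq\sum_k\lambda_k,\qquad
\Phi(\vx,\vy,t)\defeq t+\frac{\mu}{2}\sum_k\lambda_k^2 .
\]
Then $\partial_t\Phi=1-s$ and $\nabla_{\vx,\vy}\Phi=\sum_k\lambda_k\nabla_{\vx,\vy}u_k$. These formulas give circuits of the required kind, with $L$ polynomial in $1/\epsilon$ and the numbers of actions. Let $(\vx,\vy,t)$ be a point supplied by Theorem~\ref{thm:kkt}.

If $t\ge1$, then $s=0$, and the move to $t-1$ violates stationarity. If $t\le-2$, then $s\ge1/\mu\ge2$, and the move to $t+1$ violates it. Thus $-2<t<1$. Both moves are then feasible, which gives $|1-s|\le\mu\le1/2$.

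Let the adversary play $z_k\defeq\lambda_k/s$. Since $\nabla_{\vx,\vy}\Phi=s\,\nabla_{\vx,\vy}u(\vx,\vy,\vz)$, a team player gains at most $\mu/s\le\epsilon$ by deviating. Every action in the support of $\vz$ pays more than $t$, and no action pays more than $t+\mu s\le t+\epsilon$. Hence $(\vx,\vy,\vz)$ is an $\epsilon$-Nash equilibrium.
\end{proof}

\end{document}
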